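\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\case}[1]{\par\smallskip\noindent
  \refstepcounter{equation}\label{#1}\textup{\textbf{(\theequation)}}\ }
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\muu}{\boldsymbol{\mu}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\type}[1]{\ensuremath{\mathrm{(#1)}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Proj}{Proj}
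\DeclareMathOperator{\Res}{Res}

\title[$\QQ$-conic bundles over a singular base]
{On $\QQ$-conic bundles over a singular base:\\ a fixed point proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mori and Prokhorov classified the germs of $\QQ$-conic bundles with
irreducible central fiber and singular base, and deduced Iskovskikh's
conjecture that the singularities of the base are Du Val of type $A$.
We give a short proof of both results. A trace formula for the local
fundamental group of the base, together with a lemma on vertical
divisors, takes the place of the theory of extremal neighborhoods.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One of the outcomes of the minimal model program in dimension three is a
fibration in rational curves over a surface. Its total space has terminal
singularities, and its base need not be smooth. The structure of such a
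fibration over a singular point of the base was found by Mori and
Prokhorov \cite{MP08a}. The purpose of this note is to reach their
classification by a shorter route.

\begin{definition}
Let $X$ be a complex threefold with terminal singularities. A projective
morphism $f\colon X\to Z$ onto a surface is a \emph{$\QQ$-conic bundle}
if $f_*\OOO_X=\OOO_Z$, every fiber has dimension one, and $-K_X$ is
$f$-ample. Its analytic germ $f\colon (X,C)\to (Z,o)$ along a reduced
fiber $C=f^{-1}(o)_{\mathrm{red}}$ is a \emph{$\QQ$-conic bundle germ}.
\end{definition}

In the following statement $\varepsilon$ is a primitive $d$-th root of
unity, and the $\psi_j$ are weighted forms of degree $2$ in
$y_1,\dots,y_4$ with coefficients in $\CC\{u,v\}$. The local terminology
is recalled in \ref{terminal} and \ref{types}.

\begin{theorem}[{\cite[Th.~1.2]{MP08a}}]\label{main}
Let $f\colon (X,C)\to (Z,o)$ be a $\QQ$-conic bundle germ with $C$
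irreducible and $(Z,o)$ singular. Then $f$ is the quotient by $\muu_d$ of
one of the following families $X'\to\CC^2_{u,v}$, and $(Z,o)$ is of type
$A_{d-1}$.

\smallskip\noindent
\textup{\textbf{Locally primitive cases.}}

\case{c-toric}
\textup{(The toroidal case.)} $X'=\PP^1_x\times\CC^2$ with the action
$(x;u,v)\mapsto(\varepsilon x;\varepsilon^au,\varepsilon^{-a}v)$, where
$\gcd(a,d)=1$.

\case{c-double}
$d=2a+1$ and $X'=\{y_1^2+uy_2^2+vy_3^2=0\}\subset\PP^2\times\CC^2$ with
the action
\[
(y_1,y_2,y_3;u,v)\mapsto
(\varepsilon^ay_1,\varepsilon^{-1}y_2,y_3;\varepsilon u,\varepsilon^{-1}v).
\]
Here $X$ has exactly two singular points, $\frac1d(a,-1,1)$ and
$\frac1d(a+1,1,-1)$.

\smallskip\noindent
\textup{\textbf{Cases with an imprimitive point $P$.}} In these cases $X$
is Gorenstein outside $P$ and has at most one singular point other than
$P$. We write $s$ and $\bar m$ for the splitting degree and the subindex
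of $P$.

\case{c-IE}
$d=s=4$, $\bar m=2$, and $X'\subset\PP(1,1,1,2)\times\CC^2$ is given by
\begin{gather*}
y_1^2-y_2^2=u\psi_1+v\psi_2,\qquad y_1y_2-y_3^2=u\psi_3+v\psi_4,\\
(y_1,y_2,y_3,y_4;u,v)\mapsto(-\ii y_1,\ii y_2,-y_3,\ii y_4;\ii u,-\ii v).
\end{gather*}
The point $P$ is $\frac18(5,1,3)$, of type \type{IE^\vee}, and
$X\setminus\{P\}$ is smooth.

\case{c-ID}
$d=s=2$, $\bar m=1$, and $X'\subset\PP^2\times\CC^2$ is given by
\[
y_1^2+y_2^2+\psi(u,v)y_3^2=0,\qquad
(y_1,y_2,y_3;u,v)\mapsto(-y_1,y_2,y_3;-u,-v),
\]
where $\psi\in\CC\{u^2,uv,v^2\}$ vanishes at $0$ and is square-free. The
point $P$ is $cA/2$ or $cAx/2$, of type \type{ID^\vee}, and
$X\setminus\{P\}$ is smooth.

\case{c-IA}
$d=s=2$, $\bar m=2$, and $X'\subset\PP(1,1,1,2)\times\CC^2$ is given by
\begin{gather*}
y_1^2-y_2^2=u\psi_1+v\psi_2,\qquad y_3^2=u\psi_3+v\psi_4,\\
(y_1,y_2,y_3,y_4;u,v)\mapsto(y_1,-y_2,y_3,-y_4;-u,-v).
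\end{gather*}
The point $P$ is $\frac14(1,1,3)$, of type \type{IA^\vee}.

\case{c-II}
As in \eqref{c-IA}, except that $P$ is $cAx/4$, of type \type{II^\vee}.

\smallskip\noindent
Each of the six cases is realized.
\end{theorem}

On the way we obtain Iskovskikh's conjecture, directly for arbitrary
fibers and before any classification.

\begin{theorem}[{\cite[Th.~1.2.7]{MP08a}}]\label{duval}
Every singular point of the base of a $\QQ$-conic bundle is a Du Val point
of type $A$.
\end{theorem}

For Gorenstein $X$ the base is smooth by Cutkosky \cite{Cut88}. Prokhorov
showed that the base has cyclic quotient singularities and listed the
quotients of Gorenstein conic bundles \cite{Pro97a}; he also treated germs
with one non-Gorenstein point \cite{Pro97b}. The proof of Theorems
\ref{main} and \ref{duval} in \cite{MP08a}, the only one we know of,
adapts and uses the analysis of extremal neighborhoods in
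\cite{Mor88,KM92}. Reducible central fibers are classified in
\cite{MP08b}. The canonical bundle formula gives, in all dimensions, the
weaker statement that the base is $\frac12$-klt \cite{HJL22}. The paper
\cite{MP08a} also contains results over a smooth base, which we do not
consider.

\subsection{Comments on the approach}
Write $Z=\CC^2/G$ and let $X'\to\CC^2$ be the base change. There are three
steps.

First we compare the traces of an element of $G$ on the cohomology of
$\OOO_{X'}$ and of $\omega_{X'}$ along the central fiber. Each fixed point
$Q$ makes a \emph{positive} contribution to the resulting formula,
weighted by a multiple $n_Q$ of its index. Summation over the generators
of $G$ gives $\sum n_Q\le2$, with equality exactly when $G\subset SL_2$
(Section~\ref{s-trace}). Theorem~\ref{duval} follows in a few lines.
Next, Lemma~\ref{vertical} on vertical divisors shows that $X'$ is
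Gorenstein away from the fixed points. Thus $X'$ has index at most $2$,
and the last step is to read off its equations from the anticanonical
algebra.

Apart from standard material we use the classification of terminal
singularities and Kawamata--Viehweg vanishing. We need no result of
\cite{Mor88,KM92,MP08a}, no deformations, and no minimal model program.

The formula of Section~\ref{s-trace} is a version of the holomorphic
Lefschetz formula \cite{AB68}, proved here directly. The special shape of
its terms at terminal points also underlies Reid's Riemann--Roch formula
\cite{Rei87}, which has been applied to other contractions by Kawakita
\cite{Kaw01} and by Mori and Prokhorov \cite{MP09}. Cutting a divisor into
its germs along the central curve is a device from \cite[\S1]{Mor88}.
Divisors swept out by components of conics were used, for another purpose,
in \cite[\S3]{Pro97b}. The last step is not new in substance: it follows
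\cite[\S2]{Pro97a} and \cite[\S12]{MP08a}, and we include it with proofs.

\section{Preliminaries}

We shrink representatives of germs freely. Group actions are written on
functions.

\subsection{Terminal singularities}\label{terminal}
We use the following facts from \cite{Mor85}, \cite{Rei87} and
\cite[\S6]{KSB88}. A terminal threefold singularity $(X,P)$ of index $m$
is isolated and Cohen--Macaulay. Its index-one cover $X^\sharp\to X$ is a
$\muu_m$-cover, \'etale outside $P$. The germ $X^\sharp$ is a hypersurface
$\{\phi=0\}\subset\CC^4$, smooth outside the origin, so its link is simply
connected \cite[Th.~5.2]{Mil68}. If $m>1$, the coordinates and $\phi$ can
be taken semi-invariant, and the group can be identified with $\muu_m$, so
that one of the following holds:
\begin{enumerate}
\item[(a)] $\wt(x_1,x_2,x_3,x_4;\phi)=(a,-a,1,0;0)$ with $\gcd(a,m)=1$;
\item[(b)] $m=4$, $X^\sharp$ is singular, and
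$\wt(x_1,x_2,x_3,x_4;\phi)=(a,-a,1,2;2)$ with $a=1$. This is the type
$cAx/4$.
\end{enumerate}
In both cases the generator
$\Omega=\Res(dx_1\wedge\dots\wedge dx_4/\phi)$ of $\omega_{X^\sharp}$ has
weight $1$. The action on the $x_4$-axis is not free, so
$k:=\ord\phi(0,0,0,x_4)$ is finite. In case (b), $k$ is odd.

Conversely, $\frac1m(a,-a,b)$ is terminal if $\gcd(ab,m)=1$. So are the
following quotients, provided that outside the origin the hypersurface is
smooth and the action on it is free:
\[
\begin{array}{ll}
cA/2:&\{x_1x_2+\theta(x_3^2,x_4)=0\}/\muu_2(1,1,1,0),\\[2pt]
cAx/2:&\{x_1^2+x_4^2+\theta(x_2,x_3)=0\}/\muu_2(1,1,1,0),\quad
\theta\in(x_2,x_3)^4,\\[2pt]
cAx/4:&\{x_1^2+x_2^2+x_3^2+x_4^3=0\}/\muu_4(1,3,1,2).
\end{array}
\]

\subsection{Imprimitive points}\label{types}
Let $(X,C)$ be as in Theorem~\ref{main}, let $P\in C$ have index $m$, and
let $C^\sharp\subset X^\sharp$ be the preimage of $C$. The number $s$ of
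branches of $C^\sharp$ is the \emph{splitting degree} of $P$, and
$\bar m=m/s$ is its \emph{subindex}. The point is \emph{imprimitive} if
$s>1$, and $X$ is \emph{locally primitive} if there is no such point. The
types in Theorem~\ref{main} (see \cite[\S5]{MP08a}) record the weights of
semi-invariants $x_1,\dots,x_4$ embedding $X^\sharp$ in $\CC^4$ and their
orders on a branch of $C^\sharp$. What we have to verify is the following
table, in which \type{IA^\vee} stands for one member of the series of that
name.
\[
\begin{array}{c|cccc}
&\type{IE^\vee}&\type{ID^\vee}&\type{IA^\vee}&\type{II^\vee}\\ \hline
m&8&2&4&4\\
\wt x&(5,1,3,0)&(1,1,1,0)&(1,3,3,0)&(1,3,3,2)\\
\ord x&(1,1,1,2)&(1,1,1,1)&(1,1,1,2)&(1,1,1,2)
\end{array}
\]

\subsection{Base change}\label{base}
Let $f\colon(X,C)\to(Z,o)$ be any $\QQ$-conic bundle germ. By a
\emph{disc} we mean a smooth surface germ transversal to the central curve
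at a point where both the curve and the threefold are smooth. A disc in
$X$ is finite over $Z$. Hence $(Z,o)$ is log terminal, that is, a quotient
singularity \cite[5.20, 4.18]{KM98}. Write $Z=Z'/G$, where
$(Z',o')=(\CC^2_{u,v},0)$ and $G\subset GL_2(\CC)$ acts freely outside
$o'$. Put $d=|G|$. Normalizing $X\times_ZZ'$ we get
\[
\begin{CD}
(X',C')@>>>(X,C)\\
@V{f'}VV @VV{f}V\\
(Z',o')@>>>(Z,o)
\end{CD}
\]
with $X=X'/G$. The cover $X'\to X$ is \'etale over $X\setminus C$, and
therefore over the smooth locus of $X$ by purity. So $f'$ is a $\QQ$-conic
bundle germ and $G$ acts freely outside a finite set. In the same way
$X'/G_0\to Z'/G_0$ is a $\QQ$-conic bundle germ for each subgroup
$G_0\subset G$, and its base change is again $f'$.

Let $Q\in X'$ be fixed by $G$ and let its image $P\in X$ have index $m$.
Since the link of $X^\sharp$ is simply connected,
\begin{equation}\label{e-local}
(X',Q)=X^\sharp/\muu_r,\qquad G=\muu_m/\muu_r,\qquad m=rd,
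\end{equation}
where $r$ is the index of $(X',Q)$.

\subsection{The central fiber}\label{fiber}
Put $K=K_{X'}$ and let $\Gamma=\{u=v=0\}$ be the scheme fiber of $f'$.
Since $X'$ is Cohen--Macaulay, so is $\Gamma$, and $f'$ is flat. The
general fiber is $\PP^1$ and lies in the smooth locus. Hence for a
$\QQ$-Cartier Weil divisor $D$ the number $\deg D:=D\cdot\Gamma$ is an
integer, and $\deg(-K)=2$. By Kawamata--Viehweg vanishing (see
\cite{Nak87} for the analytic case),
\begin{equation}\label{e-KV}
R^1f'_*\OOO_{X'}(-nK)=0\quad\text{for } n\ge0.
\end{equation}
As $R^2f'_*=0$, the case $n=0$ gives $H^1(\OOO_V)=0$ for every closed
subscheme $V\subset\Gamma$. Thus $H^0(\OOO_\Gamma)=\CC$, because
$\chi(\OOO_\Gamma)=1$. Also, the components $C'_i$ of $C'$ are smooth
rational curves, and the bipartite graph joining each component to the
singular points of $C'$ on it is a tree. By the exponential sequence, a
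line bundle on the germ $X'$ is determined by its degrees on the $C_i'$.
So a Cartier divisor with nonnegative degrees is linearly equivalent to a
sum of discs.

We call a divisor \emph{finite} if its support meets the central curve in
a finite set. A finite divisor is the disjoint sum of its germs at these
points. Conversely, a divisor germ at a point of $C'$ that contains no
branch of $C'$ is a finite divisor on $X'$.

\begin{lemma}[{cf.\ \cite[\S1]{Pro97a}}]\label{cyclic}
The group $G$ is cyclic and has a fixed point on $C'$.
\end{lemma}

\begin{proof}
The group preserves the center of the tree of \ref{fiber} and the two
kinds of vertices, so it fixes a vertex. If this vertex is a point of
$C'$, apply \eqref{e-local}. If it is a component, then $G$ embeds in
$PGL_2(\CC)$. A noncyclic finite subgroup of $PGL_2(\CC)$ has several
involutions, whereas the only possible involution in $G\subset GL_2(\CC)$
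is $-1$. So $G$ is cyclic, and it has a fixed point on that component.
\end{proof}

From now on $u$ and $v$ are semi-invariant.

\subsection{The anticanonical algebra}\label{algebra}
We have $X'=\Proj R$ for the $\OOO_{Z',o'}$-algebra
$R=\bigoplus_{n\ge0}R_n$, $R_n=H^0(X',\OOO(-nK))$. The following way of
computing $R$ is taken from \cite[\S12]{MP08a}.

Suppose that $y_3\in R_1$ defines a finite divisor $F$. Let $\FFF_n$ be
the cokernel of $y_3\colon\OOO(-(n-1)K)\to\OOO(-nK)$. Locally $\FFF_n$ is
a direct summand of $\OOO_{X^\sharp}/(z)$, where $z$ is the equation of
$F$ on the index-one cover. This ring is Cohen--Macaulay and finite over
$Z'$, so $f'_*\FFF_n$ is free, of rank $\deg F=2$. By \eqref{e-KV},
$R_n/y_3R_{n-1}=H^0(\FFF_n)$ for $n\ge1$. Therefore $y_3,u,v$ is a regular
sequence in $R$, and
\begin{equation}\label{e-algebra}
R/(y_3,u,v)=\CC\oplus\bigoplus_{n\ge1}H^0(\FFF_n|_\Gamma),\qquad
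\dim H^0(\FFF_n|_\Gamma)=2.
\end{equation}
By regularity and Nakayama's lemma, a presentation of this algebra lifts
to a presentation of $R$ with the one extra generator $y_3$.

The group $G$ acts on $R$. By complete reducibility, semi-invariant
generators and relations of $R/(u,v)$ lift to semi-invariant ones of $R$.
We may \emph{rescale} the action of $g\in G$, multiplying it by $t^n$ on
$R_n$ for some $t\in\CC^*$; this does not change the action on $X'$.

\begin{corollary}[{cf.\ \cite{Cut88}}]\label{conic}
\textup{(i)} If $X'$ is Gorenstein, then $|-K|$ embeds it in
$\PP^2\times Z'$ as a family of conics.

\textup{(ii)} In all cases, the fiber of $f'$ over a general point of a
curve $T\subset Z'$ is a reduced conic.
\end{corollary}

\begin{proof}
(i) Take for $F$ a sum of discs, and let $w$ generate $\OOO_F(-K)$. The
ring $A=H^0(\OOO_{F\cap\Gamma})$ has a basis $1,x$. The algebra
\eqref{e-algebra} is $\CC\oplus Aw\oplus Aw^2\oplus\cdots$, which is
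generated by $w$ and $xw$ with one quadratic relation.

(ii) Over $Z'\setminus\{o'\}$ the threefold is smooth and (i) applies. If
the fibers over $T=\{t=0\}$ were double lines, the equation near a general
point of $T$ would take the form $y_1^2+tq=0$. This is singular where
$y_1=t=q=0$.
\end{proof}

\section{The fixed point formula}\label{s-trace}

\subsection{Notation}
We keep the notation of \ref{base} and assume from now on that $d>1$. The
curve $C$ may be reducible. Let $Q\in X'$ be a $G$-fixed point of index
$r$, and let $a,k$ be the numbers attached in \ref{terminal} to its image
$P\in X$. Put
\[
n_Q=\begin{cases} rk&\text{in case \ref{terminal}(a)},\\
r&\text{in case \ref{terminal}(b)}.\end{cases}
\]
The character $h\mapsto h^{ar}$ of $\muu_m$ descends to a faithful
character $\lambda_Q$ of $G=\muu_m/\muu_r$. The characters $\alpha,\beta$
by which $G$ acts on $u,v$ are faithful as well.

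The main result of this section is the following.

\begin{theorem}\label{ineq}
We have $\sum_Qn_Q\le2$, the sum being over the $G$-fixed points of $X'$.
Equality holds if and only if $G\subset SL_2(\CC)$.
\end{theorem}

\begin{lemma}\label{koszul}
Let $h$ be an automorphism of finite order of a Cohen--Macaulay local
analytic $\CC$-algebra $O$. Let $(a_i)$ and $(b_i)$ be systems of
parameters with $ha_i=\alpha_ia_i$ and $hb_i=\beta_ib_i$, where
$\alpha_i,\beta_i\in\CC^*$. Then
\[
\tr\bigl(h\mid O/(a)\bigr)\prod(1-\beta_i)=
\tr\bigl(h\mid O/(b)\bigr)\prod(1-\alpha_i).
\]
\end{lemma}

\begin{proof}
Since $(a_i)$ is a regular sequence, the Koszul complex of $(a,b)$ on $O$
is equivariantly quasi-isomorphic to that of $(b)$ on $O/(a)$. So the left
side is the alternating trace of $h$ on its homology. By symmetry, so is
the right side.
\end{proof}

\begin{proposition}\label{formula}
At every generator $g$ of $G$ the characters $\alpha,\beta,\lambda_Q$
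satisfy
\begin{equation}\label{e-formula}
\frac{1+\alpha\beta}{(1-\alpha)(1-\beta)}=
\sum_Q\frac{n_Q}{|1-\lambda_Q|^2}.
\end{equation}
\end{proposition}

\begin{proof}
On $X$ choose a general, sufficiently ample Cartier divisor $H$ and a
general $F\in|H-K_X|$. Both are finite, and $H$ avoids the singular
points. Their preimages $H',F'\subset X'$ give $G$-equivariant exact
sequences
\begin{gather*}
0\longrightarrow\omega_{X'}(-H')\longrightarrow\OOO_{X'}
\longrightarrow\OOO_{F'}\longrightarrow0,\\
0\longrightarrow\omega_{X'}(-H')\longrightarrow\omega_{X'}
\longrightarrow\omega_{X'}|_{H'}\longrightarrow0.
\end{gather*}
As in \ref{algebra}, the two cokernels are flat over $Z'$. So the
sequences remain exact on $\Gamma$. For an equivariant sheaf $\FFF$ put
\[
\chi_g(\FFF)=\tr\bigl(g\mid H^0(\FFF|_\Gamma)\bigr)
-\tr\bigl(g\mid H^1(\FFF|_\Gamma)\bigr).
\]
By \ref{fiber}, $\chi_g(\OOO_{X'})=1$. By adjunction
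$\omega_{X'}|_\Gamma=\omega_\Gamma\otimes(du\wedge dv)$, so Serre duality
gives $\chi_g(\omega_{X'})=-\alpha\beta$. If $\FFF|_\Gamma$ has finite
support, only its stalks at fixed points contribute to the trace, and $H'$
contains no fixed point. Hence
\begin{equation}\label{e-global}
1+\alpha\beta=\chi_g(\OOO_{F'})=
\sum_Q\tr\bigl(g\mid\OOO_{F',Q}/(u,v)\bigr).
\end{equation}

Fix $Q$. On $X^\sharp$ the section defining $F$ is an invariant
$z\,\Omega^{-1}$, so $\wt z=1$. We have
$\OOO_{F',Q}/(u,v)=A^{\muu_r}$, where $A=\OOO_{X^\sharp}/(z,u,v)$. Let
$h\in\muu_m$ be a lift of $g$. Its trace on
\[
\OOO_{X^\sharp}/(x_1,x_2,x_3)=\CC[x_4]/(x_4^k)
\]
is $n_Q/r$. This is clear in case (a); in case (b) we have $h=\pm\ii$, so
$hx_4=-x_4$, and $k$ is odd. Lemma~\ref{koszul}, applied to $(z,u,v)$ and
$(x_1,x_2,x_3)$, now gives
\[
\tr(h\mid A)\,(1-h^a)(1-h^{-a})(1-h)=\frac{n_Q}r\,(1-h)(1-\alpha)(1-\beta).
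\]
Cancel $1-h\neq0$ and average over the $r$ lifts $h$. Then $h^a$ runs over
the $r$-th roots of $\lambda_Q=\lambda_Q(g)$, and we get
\[
\frac{\tr(g\mid A^{\muu_r})}{(1-\alpha)(1-\beta)}
=\frac{n_Q}{r^2}\sum_{\xi^r=\lambda_Q}\frac1{|1-\xi|^2}
=\frac{n_Q}{|1-\lambda_Q|^2}.
\]
For the last equality apply $t\,d/dt$ to
$\sum_{\eta^r=1}(1-\eta t)^{-1}=r(1-t^r)^{-1}$, and use
$|1-\xi|^{-2}=-\xi(1-\xi)^{-2}$ for $|\xi|=1$. Together with
\eqref{e-global} this proves \eqref{e-formula}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{ineq}}]
Put $p=(1-\alpha)^{-1}$ and $q=(1-\beta)^{-1}$. The left side of
\eqref{e-formula} is
\[
pq+\bar p\bar q=|p|^2+|q|^2-|p-\bar q|^2.
\]
A faithful character maps the generators of $G$ bijectively onto the
primitive $d$-th roots of unity. Let $\sigma>0$ be the sum of
$|1-\zeta|^{-2}$ over these roots $\zeta$. Summing \eqref{e-formula} over
all generators $g$, we obtain
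\[
\Bigl(2-\sum_Qn_Q\Bigr)\sigma=
\sum_g\left|\frac1{1-\alpha(g)}-\frac1{1-\beta(g)^{-1}}\right|^2.
\]
The right side is nonnegative, and it vanishes exactly when
$\alpha\beta=1$.
\end{proof}

\section{Divisors on $X'$ and the singularity of the base}

In this section $C$ may still be reducible.

\begin{lemma}\label{cut}
Let $Q\in C'$ and let $W_1,\dots,W_l$ be the connected components of
$C'\setminus\{Q\}$. Let $L$ be a $\QQ$-Cartier Weil divisor which is
Cartier at $Q$. Then $L\sim L_1+\dots+L_l$, where $L_j$ is a finite
$\QQ$-Cartier Weil divisor meeting $C'$ only in $W_j$.
\end{lemma}

\begin{proof}
Take a general, sufficiently ample Cartier divisor $H$ and a general
$D\in|L+H|$. Both are finite and avoid $Q$. Let $L_j$ be the sum of the
germs of $D-H$ at the points of $W_j$.
\end{proof}

\begin{lemma}\label{one}
Assume that $G$ has only one fixed point $Q$, and let $r$ be its index.
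Then $G$ permutes the components of $C'$ through $Q$ freely, and $d$
divides $2r$.
\end{lemma}

\begin{proof}
Suppose that a component through $Q$ has stabilizer $G_0\ne\{1\}$. Each of
its $[G:G_0]$ translates contains a second $G_0$-fixed point, and the
translates meet only at $Q$. By the assumption $G_0\neq G$. So $G_0$ has
at least three fixed points, which contradicts Theorem~\ref{ineq} for
$X'/G_0$.

Since $C'$ is a tree, it follows that $G$ permutes the $W_j$ freely. Apply
Lemma~\ref{cut} to $L=-rK$. The integer $\deg L_j$ is the degree of $-rK$
on the part of the cycle $\Gamma$ lying in the closure of $W_j$, so it is
constant on $G$-orbits. Thus $d$ divides $\sum\deg L_j=2r$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{duval}}]
By Lemma~\ref{cyclic} it is enough to show that $G\subset SL_2(\CC)$.
Otherwise $\sum n_Q=1$ by Theorem~\ref{ineq}. So there is just one fixed
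point, and its index is $1$. By Lemma~\ref{one}, $d=2$. But then
$G=\{\pm1\}\subset SL_2(\CC)$.
\end{proof}

The fixed point formula says nothing about singular points with trivial
stabilizer. They are controlled by the next lemma.

\begin{lemma}\label{vertical}
Let $N$ be a $\QQ$-Cartier Weil divisor on $X'$ with $\deg N=2$ and
$N\cdot C_i'\ge0$ for all $i$. Then there is an effective divisor
$E\sim K+N$ which contains no component $C_i'$ with $N\cdot C_i'>0$.
\end{lemma}

\begin{proof}
Since $\deg(K+N)=0$, the sheaf $f'_*\OOO(K+N)$ has rank one. So there is
an effective $E\sim K+N$, and each of its components lies over a curve in
$Z'$. Curves $T\subset Z'$ are principal divisors, so we may assume that
$E-f'^*T$ is never effective.

Let $E_0$ be a component of $E$ and put $T=f'(E_0)$. By
Corollary~\ref{conic}(ii), $f'^*T$ is reduced and has at most two
components. By the choice of $E$ we must have $f'^*T=E_0+E_1$ with
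$E_1\not\subset E$. A general fiber over $T$ is then a pair of lines
$\ell_0\subset E_0$ and $\ell_1\subset E_1$ in the smooth locus of $X'$.
The line $\ell_0$ meets no component of $E$ other than $E_0$, and
$E_0\cdot\ell_0=-E_1\cdot\ell_0\le-1$. Therefore
\[
N\cdot\ell_0=E\cdot\ell_0-K\cdot\ell_0=E\cdot\ell_0+1\le0.
\]
The normalization of $E_0$ is flat over that of $T$. So $\ell_0$
specializes to an effective cycle $\sum a_iC_i'$ with $a_i>0$ for every
$C_i'\subset E_0$. Hence $N\cdot C_i'=0$ for all these components.
\end{proof}

\section{The locally primitive case}\label{s-prim}

From now on $C$ is irreducible, so $G$ is transitive on the components of
$C'$. In this section we assume that $C'$ is irreducible. Then $G$ acts
faithfully on $C'\simeq\PP^1$, with two fixed points and freely elsewhere.

\begin{proposition}\label{prim}
The threefold $X'$ is Gorenstein, and it is smooth at the two fixed
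points.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{ineq} to a subgroup of prime order. At both points
$n_Q=1$, so $r=1$. The index of the quotient point is then prime, which
excludes \ref{terminal}(b). Thus $k=1$ and $X'$ is smooth at $Q$.

Let $Q_0\in C'$ be any other point, so that $gQ_0\ne Q_0$ for a generator
$g$. Let $D$ be the germ at $Q_0$ of an anticanonical divisor not
containing $C'$, viewed as a finite divisor. Then $(D-gD)\cdot C'=0$.
Lemma~\ref{vertical} with $N=D-gD-K$ gives an effective $E\sim D-gD$ not
containing $C'$. As $E\cdot C'=0$, we have $E=0$. So $D$, and hence $K$,
is Cartier at $Q_0$.
\end{proof}

In particular, $X'\to X$ is locally the index-one cover. Since $C'$ is
smooth, $X$ is locally primitive. By Corollary~\ref{conic}, $\Gamma$ is a
smooth conic or a double line.

\subsection{Case: $\Gamma$ is smooth}
Linearizing the action at a fixed point, we find an invariant disc $D$. A
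semi-invariant basis of the free rank two module $f'_*\OOO(D)$ gives an
equivariant isomorphism $X'\simeq\PP^1\times Z'$. The action on $\PP^1$ is
faithful and $G\subset SL_2(\CC)$, so we get \eqref{c-toric}.

\subsection{Case: $\Gamma$ is a double line}
After completing the square, the equation of $X'$ in semi-invariant
coordinates is
\[
y_1^2+\theta_2y_2^2+2\theta y_2y_3+\theta_3y_3^2=0,
\]
where $\theta_2,\theta,\theta_3\in(u,v)$ are semi-invariant functions on
$Z'$. The fixed points are $(0:1:0)$ and $(0:0:1)$. Since $X'$ is smooth
there, $\theta_2$ and $\theta_3$ have nonzero linear parts. So the weights
$\wt\theta_j=2(\wt y_1-\wt y_j)$ are units in $\ZZ/d\ZZ$, and $d=2a+1$ is
odd. These two weights differ, because $\wt y_2\ne\wt y_3$. Hence we may
take $u=\theta_2$ and $v=\theta_3$. Choose the generator of
$G\subset SL_2(\CC)$ so that $\wt(u,v)=(1,-1)$, and rescale so that
$\wt y_3=0$. Then $\wt(y_1,y_2,\theta)=(a,-1,0)$.

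It remains to remove $\theta$. Write $\theta=ub_1+vb_2$ with
$\wt(b_1,b_2)=(-1,1)$; in particular $b_1(0)=b_2(0)=0$. Let $\tau$ be the
invariant function with $\tau=1+\tau^2b_1b_2$ given by the implicit
function theorem. The equivariant substitution
\[
(y_2,y_3)\longmapsto(y_2-\tau b_1y_3,\ y_3-\tau b_2y_2)
\]
replaces $\theta$ with $\theta(1-\tau+\tau^2b_1b_2)=0$ and does not change
the linear parts of $\theta_2,\theta_3$. Taking the new
$\theta_2,\theta_3$ as $u,v$, we get the equation of \eqref{c-double}.
This threefold is smooth. Its local coordinates at the fixed points are
$(y_1/y_3,y_2/y_3,u)$ and $(y_1/y_2,y_3/y_2,v)$, which gives the stated
singularities.

\section{The imprimitive case}\label{s-imp}

\subsection{Notation}\label{imp-not}
Now let $C'$ be reducible. By transitivity, a fixed point $Q$ lies on all
components. Two components meet in at most one point, so $Q$ is the only
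fixed point. Let $r$ be its index and $P\in X$ its image. By
Theorem~\ref{ineq}, $r\le2$. By Lemma~\ref{one},
$C'=C_1'\cup\dots\cup C_d'$ and
\[
(r,d)=(1,2),\quad(2,2)\quad\text{or}\quad(2,4).
\]
The cover $X'\to X$ is \'etale outside $Q$ and maps $C_1'$ bijectively
onto $C$. Write $\Gamma=e\sum C_i'$ as a cycle and put
$\delta=-K\cdot C_i'$. Then $ed\delta=2$. We fix a generator $g$ of $G$.

\begin{proposition}\label{imp}
We have $\delta=1/r$ and $e=2r/d$. The threefold $X'$ is Gorenstein
outside $Q$, and smooth outside $Q$ if $e=1$. A general member of $|-K|$
is finite.
\end{proposition}

\begin{proof}
Write $-2K\sim L_1+\dots+L_d$ as in Lemma~\ref{cut}, with
$W_j=C'_j\setminus\{Q\}$. Put
\[
N=L_1+\dots+L_{d/2},\qquad N'=L_{d/2+1}+\dots+L_d.
\]
Then $N\cdot C_i'$ is $2\delta$ for $i\le d/2$ and $0$ otherwise, and
$\deg N=2$. Lemma~\ref{vertical} gives an effective $E\sim K+N$ not
containing $C_1'$. Since $E\cdot C_d'=-\delta<0$, the divisor $E$ contains
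$C_d'$, and so it passes through $Q$. As $rE$ is Cartier at $Q$,
\begin{equation}\label{e-delta}
\delta=E\cdot C_1'\ge(E\cdot C_1')_Q\ge1/r.
\end{equation}
Thus $e\le2r/d$.

If $e=1$, the Cohen--Macaulay curve $\Gamma$ is reduced. It is then smooth
outside $Q$, and hence so is $X'$. If moreover $d=2$, then
$\chi(\OOO_\Gamma)=1$ shows that $\Gamma$ has a node at $Q$. In that case
$\Gamma$ is Gorenstein, hence so is $X'$, and $r=1$. By the list in
\ref{imp-not}, we conclude that $e=2r/d$ in all cases, that is,
$\delta=1/r$.

Now \eqref{e-delta} shows that $E$ meets $C_1'$ only at $Q$. Near any
other point of $C_1'$ we therefore have $0\sim E\sim K+L_1\sim-K$. By
symmetry $K$ is Cartier outside $Q$.

Finally, $N'$ is now Cartier with nonnegative degrees, so it is equivalent
to a sum of discs. Since $-K\sim E+N'$, the curve $C_1'$ is not in the
base locus of $|-K|$. By symmetry neither is any $C_i'$.
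\end{proof}

\subsection{Case: $(r,d)=(1,2)$}\label{ID}
Here $X'$ is a conic bundle, and $\Gamma$ is a pair of lines $l=0$ and
$gl=0$. Put $y_1=l-gl$ and $y_2=\ii(l+gl)$, and let $y_3$ be a third
semi-invariant coordinate. Rescaling by $-1$ and interchanging $y_1,y_2$
if necessary, we may assume that $g$ acts by $(-y_1,y_2,y_3)$. The
equation of $\Gamma$ is $y_1^2+y_2^2=0$. Completing squares, we bring the
equation of $X'$ to the form $y_1^2+y_2^2+\psi(u,v)y_3^2=0$, with $\psi$
invariant and $\psi(0)=0$. The singularities are isolated, so $\psi$ is
square-free.

The chart $y_3=1$ is the index-one cover of $P$. If $\psi$ has a nonzero
quadratic part, completing one more square shows that $P$ is of type
$cA/2$. Otherwise it is of type $cAx/2$. The curve $C^\sharp$ consists of
two lines, and $x=(y_1,y_1+u,y_1+v,y_2)$ gives \type{ID^\vee}. This is
\eqref{c-ID}.

\begin{proposition}[{cf.\ \cite[\S12]{MP08a}}]\label{embed}
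If $r=2$, then $R$ embeds $X'$ in $\PP(1,1,1,2)\times Z'$ with equations
\begin{equation}\label{e-two}
q_1=u\psi_1+v\psi_2,\qquad q_2=u\psi_3+v\psi_4,
\end{equation}
where $q_1,q_2$ are coprime quadratic forms in $y_1,y_2,y_3$.
\end{proposition}

\begin{proof}
Let $F\in|-K|$ be finite. It passes through $Q$ and $F\cdot C_i'=1/2$, so
it meets $C'$ only at $Q$. On $X^\sharp$ it is defined by a section $zw$,
where $w=\Omega^{-1}$ and $z$ are odd under $\muu_r=\muu_2$. Split
$A=\OOO_{X^\sharp}/(z,u,v)$ into even and odd parts $A^+$ and $A^-$. The
algebra \eqref{e-algebra} is
\[
\CC\oplus A^-w\oplus A^+w^2\oplus A^-w^3\oplus\cdots,\qquad \dim A^\pm=2.
\]
Let $\rho\colon A\to\CC$ be the residue,
$\rho(b)=\Res\,[\,b\,\Omega/(z,u,v)\,]$. By local duality the bilinear
form $\rho(bb')$ is nondegenerate. Since $\Omega$ and $z$ are odd and
$u,v$ are even, $\rho$ is $\muu_2$-invariant. So the form is nondegenerate
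on $A^-$. Choose a basis $x,y$ of $A^-$ with $\rho(x^2)=\rho(y^2)=0$ and
$\rho(xy)=1$. The maximal ideal of $A^+$ is one-dimensional and contains
$x^2,xy,y^2$. Hence $A=\CC[x,y]/(x^2,y^2)$, and the above algebra is
\[
\CC[y_1,y_2,y_4]/(y_1^2,y_2^2),\qquad y_1=xw,\quad y_2=yw,\quad y_4=w^2.
\]
By \ref{algebra} we get equations \eqref{e-two} with
$q_j\equiv y_j^2\pmod{y_3}$. Such forms are coprime and do not involve
$y_4$.
\end{proof}

\subsection{The pencil of conics}\label{pencil}
Let $r=2$. By Proposition~\ref{embed}, $\Gamma$ is the cone over the base
scheme $\Xi\subset\PP^2$ of the $G$-invariant pencil
$\langle q_1,q_2\rangle$. So the vertex $(0:0:0:1)$ is $Q$, and $\Xi$
consists of $d$ points of length $e$, permuted cyclically by $g$. We are
free to choose new semi-invariant coordinates $y_1,y_2,y_3$ and a
semi-invariant basis $q_1,q_2$ of the pencil. By \ref{algebra}, $y_4$ and
the equations \eqref{e-two} can then be taken semi-invariant too.

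The index-one cover $X^\sharp$ is obtained by setting $y_4=1$ in
\eqref{e-two}. It lies in $\CC^5_{y_1,y_2,y_3,u,v}$, and $C^\sharp$
consists of $d$ lines. Thus $s=d$ and $\bar m=2$. Since $X^\sharp$ has
embedding dimension at most $4$,
\begin{equation}\label{e-linear}
\text{at least one of the equations contains $uy_4$ or $vy_4$.}
\end{equation}

\subsection{Case: $(r,d)=(2,4)$}\label{IE}
Here $\Xi$ consists of four distinct points. No three are collinear, since
$q_1$ and $q_2$ are coprime. Any two ordered quadruples of this kind are
related by a unique projective transformation. So, after rescaling, we may
assume that
\[
q_1=y_1^2-y_2^2,\qquad q_2=y_1y_2-y_3^2,\qquad
g\colon(y_1,y_2,y_3)\mapsto(-\ii y_1,\ii y_2,-y_3),
\]
because this transformation permutes the four base points cyclically. As
$G\subset SL_2(\CC)$, we may assume that $g(u,v)=(\ii u,-\ii v)$. The two
equations have eigenvalues $-1$ and $1$, so $gy_4=\pm\ii y_4$ by
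\eqref{e-linear}. If the sign is negative, replace $g$ with $g^{-1}$ and
interchange $y_1$ with $y_2$ and $u$ with $v$. We obtain the action in
\eqref{c-IE}.

Rescaled by $\exp(-2\pi\ii/8)$, the element $g$ fixes $y_4$ and acts on
$X^\sharp$ with
\[
\wt(y_1,y_2,y_3,u,v)=(5,1,3,2,6)\pmod 8.
\]
By \ref{terminal} the weights $2$ and $6$ do not occur in the cotangent
space of $X^\sharp$. So $X^\sharp$ is smooth with coordinates
$y_1,y_2,y_3$, and $P$ is $\frac18(5,1,3)$. On the branch $y_1=y_2=y_3$
the functions $x=(y_1,y_2,y_3,y_1y_3)$ give \type{IE^\vee}. Since $e=1$,
there are no other singular points. This is \eqref{c-IE}.

\subsection{Case: $(r,d)=(2,2)$}\label{IAII}
Here $\Xi$ consists of two points of length $2$. Let $y_3=0$ be the line
through them, and rescale so that $gy_3=y_3$. The form $y_3^2$ vanishes on
the complete intersection $\Xi$, so we can take $q_2=y_3^2$. Since $g$
interchanges the two points, we may assume that they are $(1:\pm1:0)$ and
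that $g(y_1,y_2)=(y_1,-y_2)$. Then $q_1\equiv y_1^2-y_2^2\pmod{y_3}$, up
to a constant factor. So the semi-invariant $q_1$ is invariant:
\[
q_1=y_1^2-y_2^2+2cy_1y_3+c'y_3^2.
\]
Taking $y_1+cy_3$ as the new $y_1$ and subtracting a multiple of $q_2$, we
get $q_1=y_1^2-y_2^2$. Both equations are invariant and
$g(u,v)=(-u,-v)$, so $gy_4=-y_4$ by \eqref{e-linear}. These are the
equations and the action in \eqref{c-IA}.

Rescaled by $-\ii$, the element $g$ acts on $X^\sharp$ with
\[
\wt(y_1,y_2,y_3,u,v)=(3,1,3,2,2)\pmod 4.
\]
The linear parts of the two equations of $X^\sharp$ involve only $u$ and
$v$. If they are independent, then $P$ is
$\frac14(3,1,3)\simeq\frac14(1,1,3)$, and $x=(y_2,y_1,y_1+y_3,y_1y_2)$
gives \type{IA^\vee}. Otherwise the cotangent space of $X^\sharp$ has a
basis $y_1,y_2,y_3,u'$, where $u'$ is $u$ or $v$. As the weight $2$
occurs, $P$ is of type $cAx/4$ by \ref{terminal}, and
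$x=(y_2,y_1,y_1+y_3,u'+y_1^2)$ gives \type{II^\vee}.

It remains to count the other singular points. We may take
$C_1'\setminus\{Q\}$ to be the affine line
$\{y_1=y_2=1,\ y_3=u=v=0\}$ with coordinate $y_4$. Along it, the first
equation has nonzero derivative in $y_2$, and the differential of the
second is $\psi_3\,du+\psi_4\,dv$, up to sign. So the singular points of
$X'$ on this line are the common zeros of $\psi_3$ and $\psi_4$. These are
polynomials of degree at most one in $y_4$, and the singularities are
isolated. Hence there is at most one such point. We obtain \eqref{c-IA} or
\eqref{c-II}.

\subsection{Examples}
Finally we check that all the cases occur, using the examples of
\cite[\S2]{Pro97a} and \cite[\S7]{MP08a} in a slightly simplified form.
The families \eqref{c-toric} and \eqref{c-double} are explicit. In
\eqref{c-ID} take $\psi=uv$. In the remaining cases take
\[
\begin{array}{lll}
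\eqref{c-IE}:\quad&y_1^2-y_2^2=uy_4,&y_1y_2-y_3^2=vy_4;\\[3pt]
\eqref{c-IA}:&y_1^2-y_2^2=uy_4,&y_3^2=vy_4+uy_1y_2;\\[3pt]
\eqref{c-II}:&y_1^2-y_2^2=(v+u^3)y_4,\quad&y_3^2=vy_4+uy_1y_2.
\end{array}
\]
In each example $X'\to(\CC^2,0)$ has connected one-dimensional fibers, and
$-K$ is relatively ample by adjunction. The group is transitive on the
components of $C'$. Outside the fixed points it acts freely and $X'$ is
smooth; for the last two examples this follows from the computation in
\ref{IAII} with $\psi_3=y_1y_2$.

At the fixed points the quotients are terminal by \ref{terminal}. This is
immediate except for the last example. There, eliminating $v$, we find
that $X^\sharp$ is the hypersurface
\[
(y_1+uy_2/2)^2-(1+u^2/4)y_2^2-y_3^2-u^3=0,
\]
whose quotient is the $cAx/4$ point listed in \ref{terminal}. Thus each
quotient is a $\QQ$-conic bundle germ of the required type, and
Theorem~\ref{main} is proved.\qed

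\end{document}
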